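\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title{Imaging binary masks at the quantum limit\\ using the noise of twin beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how reliably the shape of a binary intensity mask can be estimated in a single pass of $N$ photons on average, and show that twin beams with no mean field reach this limit. With optical efficiency $\eta$, the smallest achievable probability of misjudging more than a fraction $\tau$ of the field of view is $(1-\eta)^{2\tau N+o(N)}$. The optimal light is a two-mode squeezed vacuum with its lowest photon numbers removed. Its error exponent is twice the best available from number states or from any scheme that directly counts the transmitted photons. It also exceeds that of every classical or Gaussian state at every efficiency. For recognizing a mask among a finite alphabet, the optimal exponent is attained by testing the twin-beam noise with a parametric amplifier and photon counters.
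\end{abstract}

\section{Introduction}

Quantum correlations can reduce the amount of light needed to image an object. Clark \emph{et al.} \cite{clark,marino} estimated the shape of a binary mask from the homodyne noise of vacuum-squeezed twin beams. Using both beams improved their overlap sensitivity by a factor of 6.3 over using one thermal beam, and raised the confidence with which a letter could be recognized. Noise imaging has since been extended to cameras \cite{cuozzo,barge}, and twin beams have also been used with direct photon counting \cite{brida,ortolano}. Here we find the largest enhancement that any state and any measurement can give in estimating a shape, as measured by the error exponent per photon, and we construct twin beams that provide it.

Nair and Yen \cite{nairyen} showed that some state of the form $\sum_n\sqrt{p_n}\ket{n,n}$ (in general multimode) is optimal for any such task, leaving the distribution $p_n$ to be found. Nair \cite{nair} bounded the error probability from below using the output fidelity. Number states attain the exponent of his bound when one of the two outputs is pure. For patterns, the upper and lower bounds of Banchi \emph{et al.} \cite{banchi} differ by a factor of two in the exponent, even for a fixed state. Zhuang and Pirandola \cite{zhuang} gave a nulling receiver for squeezed vacuum that beats classical light in a range of parameters. Recent computable limits under an energy constraint \cite{huang} concern asymmetric errors.

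The difficulty is that a pixel can be misjudged in two ways. A number state makes it as unlikely as possible that an open pixel transmits nothing. However, it can never certify that a pixel is opaque, since an open pixel that loses all its photons leaves the same state behind. Vacuum-squeezed twin beams can certify an opaque pixel, because blocking one beam raises the joint noise, but they contain low photon numbers too often. We show that one state has both virtues, at a vanishing relative cost in photons, and that it closes the factor of two.

The work is theoretical. Every numerical value quoted for our scheme is an evaluation of a closed formula.

\section{Four-wave mixing and twin-beam noise detection}

As in \cite{clark}, the conjugate (mode $\hat a$) illuminates the mask and the probe (mode $\hat b$) is kept as a reference. Unseeded four-wave mixing produces the state $\sqrt{1-x}\sum_n x^{n/2}\ket{n,n}$, with $0<x<1$. We use instead
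\begin{equation}
\ket{\Psi}=\sum_{n\ge m}\sqrt{p_n}\,\ket{n,n},\qquad p_n=(1-x)x^{n-m},\qquad \langle\hat n\rangle=m+\frac{x}{1-x}.
\label{state}
\end{equation}
In principle this state is heralded, with probability $x^m$, by a nondemolition test of whether the probe holds at least $m$ photons. The conjugate is released only on success, so failed attempts do not expose the mask.

Let an open pixel transmit with overall efficiency $\eta\in(0,1)$, and define
\begin{equation}
\kappa=-\ln(1-\eta),\qquad \mu=\sqrt{1-\eta},\qquad y=\eta x .
\end{equation}
The photon-number difference $l=\hat b^\dagger\hat b-\hat a^\dagger\hat a$ equals the number of conjugate photons lost. The output is a mixture over $l$, with one pure state for each value \cite{nairyen,nair}. An opaque pixel gives $\ket{0,l}$ with probability $p_l$, so that $l\ge m$. An open pixel gives the unnormalized vector
\begin{equation}
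\ket{\psi_l}=\sum_{c\ge\max(0,m-l)}\Big[p_{l+c}\binom{l+c}{c}\eta^c(1-\eta)^l\Big]^{1/2}\ket{c,l+c}.
\end{equation}
A value $l<m$ therefore certifies that the pixel is open. For $l\ge m$ the cutoff in Eq.~(\ref{state}) has no effect on the sum, and $\ket{\psi_l}$ is proportional to
\begin{equation}
\hat S\ket{0,l}=(1-y)^{(l+1)/2}\sum_{c\ge0}\Big[\binom{l+c}{c}y^c\Big]^{1/2}\ket{c,l+c},
\end{equation}
where $\hat S=\exp[\operatorname{artanh}(\sqrt y)(\hat a^\dagger\hat b^\dagger-\hat a\hat b)]$ is a two-mode squeezer. Whenever $l$ leaves the answer in doubt, the two candidate states thus have overlap
\begin{equation}
\bra{0,l}\hat S\ket{0,l}=(1-y)^{(l+1)/2}\le g,\qquad g\equiv(1-y)^{(m+1)/2}.
\label{overlap}
\end{equation}
For a mean photon number $\bar n\gg1$ we choose $x/(1-x)=\sqrt{\bar n}$ and $m=\lfloor\bar n-\sqrt{\bar n}\rfloor$. Then
\begin{equation}
g^2=\exp[-\kappa\bar n+O(\sqrt{\bar n})].
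\label{gasym}
\end{equation}

Each hypothesis about the pixel can be tested without any risk of rejecting it wrongly. To test ``opaque,'' we count the conjugate and reject if a photon is found. To test ``open,'' we apply $\hat S^\dagger$ in a second four-wave mixer, as in \cite{zhuang}, and count both outputs. Their difference is still $l$. The conjugate count $k$ measures the joint quadrature noise of the incoming beams,
\begin{equation}
(\hat X_a-\sqrt y\,\hat X_b)^2+(\hat Y_a+\sqrt y\,\hat Y_b)^2=(1-y)(2\hat k+1).
\end{equation}
We reject ``open'' if $l\ge m$ and $k\ge1$, that is, if this noise exceeds its minimum. An open pixel passes the first test with probability $\zeta_0=\sum_n p_n(1-\eta)^n$. An opaque pixel passes the second with probability $\zeta_1=\sum_l p_l(1-y)^{l+1}$. Explicitly,
\begin{equation}
\zeta_0=\frac{(1-x)(1-\eta)^m}{1-x(1-\eta)},\qquad
\zeta_1=\frac{(1-x)(1-y)^{m+1}}{1-x(1-y)},
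\label{zeta}
\end{equation}
and both are at most $(1-y)^m$.

\section{Imaging procedure}

The field of view is a unit square. A mask is specified by its open region $A$, which may be any set bounded by finitely many curves of finite length. We neglect diffraction and background light, and for now the probe is stored without loss. A \emph{scheme} prepares any multimode state of a conjugate and a reference, with at most $N$ conjugate photons on average. It sends the conjugate through the mask once, makes any joint measurement, and reports a shape $Z$. The illumination is fixed in advance, but the measurement may be adaptive, as is the local oscillator search of \cite{clark}.

The mismatch $|A\sd Z|$ is the area on which mask and estimate disagree. For a tolerance $0<\tau<1/2$, let $P_A$ be the probability that the mismatch exceeds $\tau$. The error exponent of a sequence of schemes is
\begin{equation}
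E=\inf_A\ \liminf_{N\to\infty}\ \frac{-\ln P_A}{N}.
\end{equation}
Tolerance-based figures of merit of this kind are studied in \cite{meyer}.

Our scheme divides the square into $M$ equal square pixels and illuminates each with an independent copy of Eq.~(\ref{state}), with $\bar n=N/M$. The receiver works in two steps.

The first step converts each pixel into a qubit. Fix qubit states $\ket{\phi_0},\ket{\phi_1}$ with overlap $g$, and measure $l$. If $l<m$, prepare $\ket{\phi_1}$. Otherwise choose ancilla states $\ket{e_0},\ket{e_1}$ with overlap $(1-y)^{(l+1)/2}/g$, which Eq.~(\ref{overlap}) permits. The map
\begin{equation}
\ket{0,l}\mapsto\ket{\phi_0}\ket{e_0},\qquad \hat S\ket{0,l}\mapsto\ket{\phi_1}\ket{e_1}
\end{equation}
preserves inner products, so it extends to an isometry into the qubit and an ancilla (a standard construction \cite{chefles}). We then discard the ancilla and $l$. Although the optical outputs are mixed, an opaque pixel now yields exactly $\ket{\phi_0}$ and an open pixel exactly $\ket{\phi_1}$.

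The second step is a joint measurement of the qubits. Consider first the $2^M$ masks that are unions of pixels. They give product vectors $\ket{\phi_A}$ with Gram matrix $G_{AB}=g^{h(A,B)}$, where $h$ is the number of differing pixels. Fix an integer $t$, and let $H$ be $G$ with all entries having $h>2t$ set to zero. Assume $(1+g)^M\le3/2$. The off-diagonal row sums of $G$ and $H$ are then at most $1/2$, so both have eigenvalues at least $1/2$.

Following the list-decoding construction of Dalai \emph{et al.} \cite{dalai}, take an orthonormal basis labeled by single masks and unordered pairs of masks, and put
\begin{equation}
\ket{\xi_A}=\Big(1-\sum_{B\ne A}H_{AB}\Big)^{1/2}\ket{\{A\}}+\sum_{B\neq A}\sqrt{H_{AB}}\,\ket{\{A,B\}}.
\end{equation}
These vectors have Gram matrix $H$. Measuring $\ket{\xi_A}$ in this basis returns either $A$, or a pair that contains $A$ and whose members differ in at most $2t$ pixels. Reporting a mask halfway between the members never misjudges more than $t$ pixels.

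Let $\ket{A}$ be the standard basis of $\mathbb C^{2^M}$. There are isometries $U$ and $V$ with $U\ket{\phi_A}=\sqrt G\ket{A}$ and $V\sqrt H\ket{A}=\ket{\xi_A}$. The receiver applies $VU$ and measures as above. Since
\begin{equation}
VU\ket{\phi_A}=\ket{\xi_A}+V\Delta\ket{A},\qquad \Delta=\sqrt G-\sqrt H,
\end{equation}
it misjudges more than $t$ pixels with probability $f_A\le\|\Delta\ket{A}\|^2$. We have $\sqrt G\,\Delta+\Delta\sqrt H=G-H$, and both square roots have eigenvalues above $1/2$. Taking matrix elements between their eigenbases gives $\|\Delta\|_2\le\|G-H\|_2$ in the Frobenius norm. Hence
\begin{equation}
\sum_A f_A\le\|G-H\|_2^2\le4^M g^{4t+2}.
\end{equation}

Now let $A$ be a general mask whose edge cuts $r$ pixels. Each cut pixel yields some qubit state $\sigma$, and
\begin{equation}
\sigma\le\hat 1\le2\big(\ket{\phi_0}\bra{\phi_0}+\ket{\phi_1}\bra{\phi_1}\big)
\end{equation}
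because $g\le1/2$. The state of all the qubits is therefore at most $2^r\sum_{A'}\ket{\phi_{A'}}\bra{\phi_{A'}}$, where $A'$ runs over the unions of pixels that agree with $A$ on the uncut pixels. Each $A'$ has mismatch at most $r/M$ with $A$. We conclude that
\begin{equation}
\Pr\Big[\,|A\sd Z|>\frac{t+r}{M}\Big]\le8^M\,(g^2)^{2t+1}.
\label{finite}
\end{equation}

\section{Results}

Our main result is that, for all $0<\eta<1$ and $0<\tau<1/2$, the largest exponent of any scheme is
\begin{equation}
E_{\max}=2\kappa\tau=-2\tau\ln(1-\eta),
\label{main}
\end{equation}
and that the scheme of Section 3 attains it. Table~\ref{tab} compares it with the limits on the established techniques, all of which we derive below.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\hline
Light and measurement & Best $E/\tau$ & At $\eta=0.9$\\
\hline
Classical light, any receiver & $2\eta$ & $1.80$\\
Any light, direct counting & $\kappa$ & $2.30$\\
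Number states, any receiver & $\kappa$ & $2.30$\\
Squeezed vacuum, any receiver & $\le4(1-\mu)$ & $\le2.74$\\
Any Gaussian light, any receiver & $\le8(1-\mu)/(1+\mu)$ & $\le4.16$\\
Twin beams of Eq.~(\ref{state}) (optimal) & $2\kappa$ & $4.61$\\
\hline
\end{tabular}
\caption{\label{tab}Error exponents for estimating an arbitrary binary mask. The last row is strictly the largest for every $0<\eta<1$.}
\end{table}

To attain Eq.~(\ref{main}), take $M$ to be a perfect square close to $\sqrt N$ and $t=\lfloor\tau M-M^{2/3}\rfloor$. An edge of finite length cuts $r=O(\sqrt M)$ pixels, so $t+r\le\tau M$ for large $N$. By Eq.~(\ref{gasym}), $(1+g)^M\to1$, and Eq.~(\ref{finite}) gives $P_A\le\exp[-2\kappa\tau N+o(N)]$ for every mask.

The converse uses Nair's fidelity argument \cite{nair}. Include the lost light in the description. Two masks $A$ and $B$ then act identically on a photon outside $A\sd B$, and send a photon inside it to states with overlap $\mu$. The purified outputs have overlap $\langle\mu^{\hat n(A\sd B)}\rangle$, where $\hat n(\cdot)$ counts the photons incident on a region. This is a lower bound on the output fidelity $F$. The two error probabilities of any test sum to at least $1-\sqrt{1-F^2}\ge F^2/2$ \cite{fuchs}. If no answer is acceptable for both masks, convexity gives
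\begin{equation}
P_A+P_B\ge\tfrac12\big\langle\mu^{\hat n(A\sd B)}\big\rangle^2\ge\tfrac12e^{-\kappa\langle\hat n(A\sd B)\rangle}.
\label{pair}
\end{equation}
Fix a rational $u\in(2\tau,1)$ and cut the square into equal strips. Among the cyclic runs of strips with total area $u$, some run $B$ receives at most $uN$ photons on average. No estimate lies within $\tau$ of both $B$ and the fully opaque mask. Only finitely many masks are involved, so one of them has error probability at least $e^{-\kappa uN}/4$ for infinitely many $N$. Letting $u\to2\tau$ completes the proof of Eq.~(\ref{main}).

For classical light, meaning a mixture of coherent states, we may tell the receiver the amplitudes. The outputs are then pure, with squared overlap $e^{-\eta n}$, where $n$ is the photon number of the coherent field in $A\sd B$. The same argument gives $E\le2\eta\tau$. Equality follows from Section 3 with $g^2=e^{-\eta\bar n}$.

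For Gaussian light, let $\Gamma$ be the covariance matrix (the identity for vacuum) and $\mathbf R$ the mean of the modes in $A\sd B$, so that $4\langle\hat n\rangle=\mathrm{Tr}(\Gamma-1)+|\mathbf R|^2$. Put $\lambda=(1-\mu)/(1+\mu)$. The operator $\mu^{\hat n}$ is proportional to a thermal state of covariance $1/\lambda$, so the Gaussian overlap formula gives
\begin{align}
-2\ln\langle\mu^{\hat n}\rangle&=\mathrm{Tr}\ln\Big[1+\frac{1-\mu}{2}(\Gamma-1)\Big]+\mathbf R^T(\Gamma+\lambda^{-1})^{-1}\mathbf R\nonumber\\
&\le\frac{1-\mu}{2}\mathrm{Tr}(\Gamma-1)+\lambda|\mathbf R|^2 .
\end{align}
This is at most $2(1-\mu)\langle\hat n\rangle$ when $\mathbf R=0$. In general it is at most $4\lambda\langle\hat n\rangle$, since $\mathrm{Tr}(\Gamma-1)\ge0$. Inserting these bounds in Eq.~(\ref{pair}) gives the two Gaussian rows of Table~\ref{tab}. They lie strictly below the optimum because $\kappa=4\operatorname{artanh}\lambda>4\lambda$.

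Next consider any scheme that begins by checking whether a photon has been transmitted. This covers direct counting of the conjugate, with any state and any measurement on the reference. It also covers number states and single thermal beams with any receiver, because the check does not disturb their outputs. Cut the square into $M$ equal strips, with $\tau'=\tau+1/M\le1/2$. If $A$ is a union of strips, the probability that nothing is transmitted and $Z$ is reported is
\begin{equation}
\sum_{\mathbf n}P(\mathbf n,Z)\,(1-\eta)^{n(A)},
\label{dark}
\end{equation}
where $\mathbf n$ lists the incident photon numbers in the strips and the distribution $P$ does not depend on $A$.

For each $(\mathbf n,Z)$ there is a union of strips $A$ with $|A\sd Z|>\tau$ and $n(A)\le\tau'|\mathbf n|$, where $|\mathbf n|=\sum_jn_j$. If $|Z|>\tau$, take $A$ empty. Otherwise, opening strip $j$ changes the mismatch by some $\gamma_j\le1/M$, and the positive $\gamma_j$ sum to at least $1-2|Z|$. Open those strips in increasing order of $n_j/\gamma_j$ until the mismatch first exceeds $\tau$. This gives
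\begin{equation}
n(A)\le|\mathbf n|\,\frac{\tau'-|Z|}{1-2|Z|}\le\tau'|\mathbf n| .
\end{equation}
By Eq.~(\ref{dark}) and convexity, $\sum_AP_A\ge(1-\eta)^{\tau'N}$, and hence $E\le\kappa\tau$. Number states with $\bar n$ photons per pixel attain this value, since more than $t$ open pixels stay dark with probability at most $2^M(1-\eta)^{\bar n(t+1)}$.

These exponents set the uncertainty in the shape at high confidence. For a given exposure and an exponentially small error probability, our twin beams reduce the attainable mismatch by a factor of 2 relative to direct counting, and by $\kappa/\eta$ relative to the best classical technique. The latter factor is unbounded as $\eta\to1$. The vacuum-squeezed beams of \cite{clark} can gain at most $2/(1+\mu)<2$ over that technique, whatever the receiver. This does not conflict with the measured factor of 6.3, which compares local sensitivities and takes homodyne detection of a thermal beam as its reference.

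The same limit governs the angle of a bow tie. Take its disk as the field of view, so that a small rotation $\theta$ produces a mismatch $2\theta/\pi$. For small $\tau$, the orientations within $\tau$ of $Z$ span an angle of at most $\pi\tau$, and we report their midpoint. The angular error then exceeds $\varphi=\pi\tau/2$ with exponent $4\kappa\varphi/\pi$. Applying Eq.~(\ref{pair}) to the least illuminated of a grid of pairs of orientations, separated by slightly more than $2\varphi$, shows that this is optimal.

Unbalanced losses were identified in \cite{clark} as a threat to the enhancement. Conjugate loss is already included in $\eta$. We now show that, if the probe also suffers a loss $\epsilon$, the attainable exponent tends to $2\kappa\tau$ as $\epsilon\to0$. The advantage in Table~\ref{tab} therefore survives a nonzero probe loss that does not depend on $N$.

Hold $x\ge1/2$ fixed, let $\epsilon\le(1-x)/2$, and put $m=\lfloor\bar n-x/(1-x)\rfloor$ and $y=\eta x(1-\epsilon)$. Let $J=\lceil\beta m\rceil$ for a small $\beta>0$, and call a pixel \emph{bad} if the number $j$ of lost probe photons exceeds $J$. For $s=(1-x)/(2\epsilon)$ we have $\langle s^j\rangle=\sum_np_n(1-\epsilon+\epsilon s)^n\le2^{m+1}$. Markov's inequality gives
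\begin{equation}
P_{\rm bad}\le2^{m+1}\big[2\epsilon/(1-x)\big]^{\beta m}.
\label{bad}
\end{equation}
Measure the photon-number difference $d$. A good opaque pixel is left in $\ket{0,d}$ with $d\ge m-J$, so smaller values of $d$ are read as open. For $d\ge m-J$, multiplying the two binomial loss amplitudes shows that a good open pixel has components on $\ket{c,c+d}$ proportional to
\begin{equation}
v_j(c)=\sqrt{W(c)}\;\frac{\binom{c+d+j}{j}}{\binom{d+j}{j}}\;\mathbf 1[c+d+j\ge m],\qquad W(c)=\binom{c+d}{c}y^c,
\end{equation}
for some $j\le J$. We bound the largest overlap $\delta_d$ between $\ket{0,d}$ and a unit vector $f=\sum_{j\le J}\alpha_jv_j$.

First, $|f(0)|\le\sum_j|\alpha_j|$. For $c\ge J$ the cutoffs are inactive and $f(c)=\sqrt{W(c)}\,Q(c)$, where $Q(c)=\sum_j\tilde\alpha_j\binom{c+d+j}{j}$ and $\tilde\alpha_j=\alpha_j/\binom{d+j}{j}$. The backward difference $\nabla$ in $c$ gives $\nabla^iQ(c)=\sum_k\tilde\alpha_{i+k}\binom{c+d+k}{k}$. These binomials have generating function $(1-z)^{-(c+d+1)}$, so
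\begin{equation}
\tilde\alpha_j=\sum_{k=0}^{J-j}(-1)^k\binom{c+d+1}{k}\nabla^{j+k}Q(c).
\end{equation}
Evaluate this at $c=c_0+J$, where $c_0=\lfloor dy/(1-y)\rfloor$ maximizes $W$ and is at least $J$ for small $\beta$. Since $W(c+1)\ge yW(c)$ and $|f(c)|\le1$, we have $|Q|\le[y^JW(c_0)]^{-1/2}$ on $[c_0,c_0+J]$. Therefore
\begin{equation}
\delta_d\le(J+1)^2\,2^J\binom{d+J}{J}\binom{c_0+J+d+1}{J}\big[y^JW(c_0)\big]^{-1/2}.
\end{equation}
The distribution $(1-y)^{d+1}W(c)$ has mean $O(d)$, so its largest value is at least a constant times $1/d$. Using $\binom pJ\le(ep/J)^J$ and $J/d\le2\beta$, we obtain, for small $\beta$ and all $d\ge m-J$,
\begin{equation}
\delta_d^2\le g^2\equiv\big[(1-y)\,e^{O(\beta\ln(1/\beta))+o(1)}\big]^{m-J},
\end{equation}
with a constant that depends only on $\eta$.

The receiver now tests for the part of $\mathrm{span}\{v_j\}$ that is orthogonal to $\ket{0,d}$. A positive result certifies an open pixel. A negative result leaves two pure candidates with overlap $\delta_d\le g$. The conversion to qubits thus works exactly on good pixels, and bad pixels can be treated like cut ones. Take $t=\lfloor(\tau-2\omega)M\rfloor$ for a small $\omega>0$. More than $\omega M$ pixels are bad with probability at most $2^MP_{\rm bad}^{\,\omega M}$, which by Eq.~(\ref{bad}) is below $e^{-\kappa N}$ once $\epsilon$ is small enough. Choosing $x$ near 1, then $\beta$ and $\omega$ small, and then $\epsilon$ small, Eq.~(\ref{finite}) gives an exponent as close to $2\kappa\tau$ as desired.

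\section{``Alphabet gun'' test}

When the mask must be recognized among $K$ known, equally likely letters, as in \cite{clark}, no joint measurement across pixels is needed. Divide the field into cells on which every letter is uniform, and let cell $j$ receive a fraction $w_j$ of the light. Define
\begin{equation}
D=\max_w\ \min_{A\ne B}\ \sum_{j\in A\sd B}w_j ,
\end{equation}
which is the value of a linear program. The smallest error probability of any scheme satisfies
\begin{equation}
\frac{1}{2K}\,e^{-\kappa DN}\le P_{\rm err}\le e^{-\kappa DN+O(N^{2/3})}.
\label{alphabet}
\end{equation}
The lower bound is Eq.~(\ref{pair}) for the least illuminated pair. By the arguments of Section 4, classical, squeezed-vacuum and general Gaussian light have exponents at most $\eta D$, $2(1-\mu)D$ and $4\lambda D$. They fall short for every alphabet.

For the upper bound we adapt the sequential nulling strategy that Nair \emph{et al.} \cite{ngt} introduced for pure states. Split the exposure into $L$ frames. In each frame, a cell with optimal weight $w_j>0$ receives the state (\ref{state}) with $x/(1-x)=\sqrt{N/L}$ and $m_j=\lfloor w_jN/L-\sqrt{N/L}\rfloor$. The receiver holds a candidate letter, starting with the first. It applies the ``open'' test of Section 2 where the candidate is open and the ``opaque'' test elsewhere. If any cell rejects, it moves to the next letter for the next frame. After the last frame it reports its current candidate.

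The true letter is never rejected. By Eq.~(\ref{zeta}), a wrong letter survives a frame with probability at most
\begin{equation}
\Lambda=\max_{A\neq B}\prod_{j\in A\sd B}(1-y)^{m_j}=\exp\big[-\kappa DN/L+O(\sqrt{N/L})\big],
\end{equation}
where the product runs over illuminated cells. An error requires that every frame test a wrong letter and that at most $K-2$ frames reject. Hence $P_{\rm err}\le\binom{L}{K-2}\Lambda^{L-K+2}$, and $L=\lfloor N^{1/3}\rfloor$ gives Eq.~(\ref{alphabet}).

The gain appears at modest photon numbers. Suppose that exactly one of $K$ cells is open, so that $D=2/K$. Here one frame suffices, with the conditional nulling rule of \cite{zhuang}. Apply the ``open'' test to successive cells until one passes, then count the remaining cells directly. Report a cell that gives a count if there is one, and otherwise the cell that passed. An error requires an earlier opaque cell to pass and the open cell to stay dark, so $P_{\rm err}\le(K-1)\zeta_0\zeta_1/2$.

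For $\eta=0.9$, $K=10$ and ten photons per cell ($m=8$, $x=2/3$), this bound is $1.9\times10^{-12}$. By Eq.~(\ref{dark}) and convexity, any direct counting scheme has $P_{\rm err}\ge\frac{K-1}{K}(1-\eta)^{N/(K-1)}=7.0\times10^{-12}$. Grouping the letters in pairs shows that classical light has $P_{\rm err}\ge\frac14e^{-2\eta N/K}=3.8\times10^{-9}$.

The same twin beams also settle the exponent for two gray levels $1>\eta_0>\eta_1\ge0$, the problem of quantum reading \cite{pirandola}. Nair \cite{nair} proved that $P_{\rm err}\ge\nu^{2N}/4$, where $\nu=\sqrt{\eta_0\eta_1}+\sqrt{(1-\eta_0)(1-\eta_1)}$. We show that this exponent is attained. Put $s=1-\eta_0$ and $q=\sqrt{(1-\eta_0)(1-\eta_1)}/\nu\ge s$, and define
\begin{align}
U_q(l)&=\sum_{n\ge m}p_n\binom nlq^l(1-q)^{n-l}\nonumber\\
&=\frac{1-x}{x^m}\Big(\frac{xq}{\tilde q}\Big)^l\,\frac{\Pr[\mathrm{Bin}(m,\tilde q)\le l]}{\tilde q},\qquad\tilde q=1-x+xq .
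\end{align}
The second line holds because the $(l+1)$th success in a Bernoulli sequence comes after trial $m$ exactly when the first $m$ trials contain at most $l$ successes. The last fraction decreases with $q$, and $xq\le\tilde q$. Thus $U_q(l)/U_s(l)\le\rho^l$, with $\rho=1+(1-x)/(xs)$.

For each $l$, the output vector under $\eta_0$ has squared norm $U_s(l)$. Its inner product with the output under $\eta_1$ is
\begin{equation}
I_l=\sum_np_n\nu^n\binom nlq^l(1-q)^{n-l}\le\nu^mU_q(l).
\end{equation}
Report $\eta_0$ when the state is found in the span of the $\eta_0$ outputs. This rule errs only under $\eta_1$, with probability
\begin{equation}
\sum_l\frac{I_l^2}{U_s(l)}\le\nu^m\sum_lI_l\,\rho^l\le\nu^m\sum_np_n(\nu\rho)^n\le\nu^{2m}\rho^m,
\end{equation}
provided $\nu\rho\le1$. With $x/(1-x)=\sqrt N$ and $m=\lfloor N-\sqrt N\rfloor$, this condition holds for large $N$ and $P_{\rm err}=\nu^{2N}e^{O(\sqrt N)}$. As $\eta_1\to\eta_0$, the exponent $-2\ln\nu$ becomes twice the Chernoff exponent of number states.

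\section{Conclusion}

We have found the optimal error exponents for estimating an arbitrary binary mask and for recognizing one among any finite alphabet, and have shown that twin beams attain both. The photon distribution needs two features. Its sharp lower edge keeps open pixels from going dark, and its long upper tail lets the joint noise certify opaque pixels. For general shapes, the combination halves the exposure required by the best direct counting scheme, and no classical or Gaussian light can match it.

The improvement over \cite{clark} comes at a cost in apparatus. The source is non-Gaussian, and homodyne detection is replaced by parametric amplification and photon counting for alphabets, or by a joint quantum measurement for general shapes. We have assumed an ideal receiver, and the probe loss that our proof tolerates is small and has not been optimized. The optimality statements concern exponents for single-pass illumination fixed in advance. Multipass and adaptively illuminated schemes, phase masks, and alphabets of more than two gray masks are not covered.

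\begin{thebibliography}{99}
\bibitem{clark} J. B. Clark, Z. Zhou, Q. Glorieux, A. M. Marino, and P. D. Lett, ``Imaging using quantum noise properties of light,'' arXiv:1207.1713 (2012).
\bibitem{marino} A. M. Marino, J. B. Clark, Q. Glorieux, and P. D. Lett, ``Extracting spatial information from noise measurements of multi-spatial-mode quantum states,'' arXiv:1203.0577 (2012).
\bibitem{cuozzo} S. L. Cuozzo \emph{et al.}, ``Low-light shadow imaging using quantum-noise detection with a camera,'' arXiv:2106.00785 (2021).
\bibitem{barge} P. J. Barge \emph{et al.}, ``Weak thermal state quadrature-noise shadow imaging,'' arXiv:2202.02231 (2022).
\bibitem{brida} G. Brida, M. Genovese, and I. Ruo Berchera, ``Experimental realization of sub-shot-noise quantum imaging,'' Nat. Photonics \textbf{4}, 227 (2010).
\bibitem{ortolano} G. Ortolano \emph{et al.}, ``Quantum-enhanced pattern recognition,'' Phys. Rev. Applied \textbf{20}, 024072 (2023).
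\bibitem{nairyen} R. Nair and B. J. Yen, ``Optimal quantum states for image sensing in loss,'' arXiv:1107.1190 (2011).
\bibitem{nair} R. Nair, ``Discriminating quantum-optical beam-splitter channels with number-diagonal signal states: Applications to quantum reading and target detection,'' arXiv:1105.4063 (2011).
\bibitem{banchi} L. Banchi, Q. Zhuang, and S. Pirandola, ``Quantum-enhanced barcode decoding and pattern recognition,'' arXiv:2010.03594 (2020).
\bibitem{zhuang} Q. Zhuang and S. Pirandola, ``Entanglement-enhanced testing of multiple quantum hypotheses,'' arXiv:2007.14554 (2020).
\bibitem{huang} Z. Huang, L. Lami, V. Singh, and M. M. Wilde, ``Efficiently computable strategies and limits for bosonic channel discrimination,'' arXiv:2603.19911 (2026).
\bibitem{meyer} J. J. Meyer, S. Khatri, D. Stilck Fran\c{c}a, J. Eisert, and P. Faist, ``Quantum metrology in the finite-sample regime,'' arXiv:2307.06370 (2023).
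\bibitem{chefles} A. Chefles, R. Jozsa, and A. Winter, ``On the existence of physical transformations between sets of quantum states,'' Int. J. Quantum Inf. \textbf{2}, 11 (2004).
\bibitem{dalai} M. Dalai, F. Girardi, and L. Lami, ``Zero-error list decoding for classical-quantum channels,'' arXiv:2601.09786 (2026).
\bibitem{fuchs} C. A. Fuchs and J. van de Graaf, ``Cryptographic distinguishability measures for quantum-mechanical states,'' IEEE Trans. Inf. Theory \textbf{45}, 1216 (1999).
\bibitem{ngt} R. Nair, S. Guha, and S.-H. Tan, ``Realizable receivers for discriminating coherent and multicopy quantum states near the quantum limit,'' Phys. Rev. A \textbf{89}, 032318 (2014).
\bibitem{pirandola} S. Pirandola, ``Quantum reading of a classical digital memory,'' Phys. Rev. Lett. \textbf{106}, 090504 (2011).
\end{thebibliography}

\end{document}
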